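# Translations of the basic higher Chow cycles on hyperelliptic Jacobians

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K\in CH^g(J,1)$ be Collino's cycle on the Jacobian $J$ of a very general hyperelliptic curve $C$, and let $K_t$ be its translate by $t\in J$. For $g\ge4$ we prove that $K-K_t$ is decomposable if and only if $t$ is torsion. For $t\in C$ the exceptions are exactly the Weierstrass points. It suffices that $C$ have $g+3$ algebraically independent moduli. We also find all linear relations, modulo decomposable cycles, among the translates of the $2g+1$ basic cycles by points of $C$. In genus $3$ we obtain a weaker statement.

## Introduction

For a smooth complex projective variety $X$ of dimension $g$, an element of $CH^g(X,1)$ is represented by a sum $\sum Z_i\otimes f_i$ of curves with rational functions such that $\sum \operatorname{div}(f_i)=0$. The relations are the tame symbols of pairs of rational functions on surfaces in $X$. Dividing by the sums with constant $f_i$ and tensoring with $\mathbb Q$ gives $CH^g_{\rm ind}(X,1;\mathbb Q)$. We call a cycle *decomposable* if it vanishes in this quotient.

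Collino [2] attached to two Weierstrass points of a hyperelliptic curve $C$ a cycle $K\in CH^g(J,1)$, which is indecomposable for very general $C$. In [3] he applied Lewis' criterion [11] to the *hyperelliptic configuration* $K-K_t$. He proved that, for very general $C$ of genus $3$, it is indecomposable for $t$ outside a countable subset of $C$. Collino and Fakhruddin [4] extended this to all $g\ge3$ and to iterated Pontryagin products, which Kerr and Lewis [9] studied further by higher Abel–Jacobi maps. These arguments let $t$ move on a fixed curve. They do not identify the exceptional set, and they do not apply to points which are algebraic over the field of moduli of $C$.

We determine the exceptional set for every $g\ge4$, and on the whole Jacobian: *$K-K_t$ is decomposable exactly when $t$ is torsion*. The $2g+1$ basic cycles can be treated together, and they yield an injection
$$\operatorname{Pic}(C)_{\mathbb Q}^{\oplus(2g+1)}\hookrightarrow CH^g_{\rm ind}(J,1;\mathbb Q).$$
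The hypothesis on $C$ is explicit: the cross ratios of its branch points should generate a field of transcendence degree at least $g+3$, the maximum being $2g-1$. The precise statements are (2.1.1) and (2.1.2).

We let $C$ move too, and use infinitesimal invariants in the sense of Griffiths [8]. Voisin [13] has used such invariants to prove a result of similar shape, on divisors of square zero on very general abelian varieties. Our computation in (2.4) is of the kind made in [2] and [5], and (2.3) is a variant of Manin's theorem of the kernel [12]. The main difficulty is that a decomposable cycle may involve any curve in $J$. We show in (2.6) that the contribution of such a curve satisfies a differential system with no nonzero single-valued solution. If $K-K_t$ is decomposable, the logarithm of $t$ then satisfies the same system, and this forces $t$ to be torsion.

The last section concerns the limits of the theorem. In genus $3$ we prove that $K-K_t$ has infinite order for every non-torsion $t$, but we do not decide its indecomposability. We also show that in no genus can the hypothesis on $C$ simply be dropped.

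## 1. An infinitesimal condition

### 1.1. Betti coordinates

Let $\pi:\mathcal J\to B$ be an abelian scheme over a smooth connected complex variety. Tangent vectors are of type $(1,0)$ unless they carry a bar. Let $(H,\nabla)$ be the flat bundle with fibres $H^1(J_b,\mathbb C)$, and let $F^1\subset H$ and $F^3\subset F^2\subset\bigwedge^3H$ be the Hodge subbundles.

Locally over $B$ we have $\mathcal J=B\times H^*_{\mathbb R}/H^*_{\mathbb Z}$. The multivalued projection $\beta$ to $H^*_{\mathbb R}$ is the Betti coordinate, see [1]. A smooth section $\alpha$ of $H$ defines a 1-form $\tilde\alpha=\langle d\beta,\alpha\rangle$ on $\mathcal J$. By exterior product, a section $\xi$ of $\bigwedge^kH$ defines a $k$-form $\tilde\xi$, which is closed if $\xi$ is flat. The level sets of $\beta$ are complex submanifolds, so $\tilde\xi$ has the same Hodge type as $\xi$.

For a section $t$ of $\mathcal J$ put $\tau(\alpha)=t^*\tilde\alpha$, and write $\tau_v(\alpha)$ for its value on a vector $v$. This form is additive in $t$, so it vanishes for torsion sections. The restriction $\ell$ of $\beta(t)$ to $F^1$ is a logarithm of $t$. It is holomorphic and is defined up to $H^*_{\mathbb Z}$. For a section $p$ of $F^1$ we have
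$$\tau_v(p)=v(\ell(p))-\ell(\nabla_vp)\qquad\text{if }\nabla_vp\in F^1.\tag{1}$$

### 1.2. Two fibre integrals

Let $\mathcal Z\to B$ be a smooth projective family of curves with a $B$-morphism to $\mathcal J$, and let $f$ be a rational function on $\mathcal Z$ whose divisor has support étale over $B$. For $\xi\in\bigwedge^3H$ put
$$\psi(\xi)=\int_{\mathcal Z/B}\tilde\xi,\qquad \Phi_{\mathcal Z\otimes f}(\xi)=\int_{\mathcal Z/B}d\log f\wedge\tilde\xi .$$
These are smooth forms on $B$, of degrees $1$ and $2$. We extend $\Phi$ additively to chains. If $f=u$ is a unit on $B$, then $\Phi=d\log u\wedge\psi$.

For reasons of type, $\psi(F^3)=0$, and $\psi(\xi)$ is a $(1,0)$-form for $\xi\in F^2$. Since $\psi(\xi)$ is closed for flat $\xi$, we have in general
$$d(\psi(\xi))(X,Y)=\psi_Y(\nabla_X\xi)-\psi_X(\nabla_Y\xi).\tag{2}$$
This holds for vectors of either type, and after any base change. In particular $\psi_Y(\nabla_X\omega)=\psi_X(\nabla_Y\omega)$ for sections $\omega$ of $F^3$.

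**1.2.1. Lemma.** *Suppose that the chain $Z=\sum\mathcal Z_i\otimes f_i$ is a sum of tame symbols on the generic fibre. Let $\xi$ be a local holomorphic section of $F^2$, and let $X,Y$ be local holomorphic vector fields with $\nabla_X\xi,\nabla_Y\xi\in F^2$. Then $\Phi_Z(\xi)(X,Y)=0$.*

*Proof.* By continuity we may shrink $B$. So assume that $Z$ is the sum of the tame symbols of pairs $\{f'_k,f''_k\}$ on subvarieties $\mathcal S_k\subset\mathcal J$ of relative dimension $2$. Consider the current
$$I=\sum d\log f'_k\wedge d\log f''_k\wedge[\mathcal S_k],$$
defined by push-forward from resolutions with normal crossings. The residue formula gives $dI=\pm2\pi\sqrt{-1}\sum d\log f_i\wedge[\mathcal Z_i]$.

Put $\gamma(\zeta)=\pi_*(I\wedge\tilde\zeta)$ for $\zeta\in\bigwedge^3H$. If $\zeta$ has type $(p,q)$, this current has type $(p,q-2)$. Hence $\gamma(F^2)=0$.

We may assume that $X,Y$ are the first two members of a holomorphic frame $(e_a)$, with dual frame $(e^a)$. Then
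$$0=d\gamma(\xi)=\pm2\pi\sqrt{-1}\,\Phi_Z(\xi)+\sum_a e^a\wedge\gamma(\nabla_{e_a}\xi).$$
The terms $a=1,2$ vanish, and the others have no component along $e^1\wedge e^2$. ∎

## 2. The hyperelliptic configurations

### 2.1. The basic cycles and their translates

Let $C$ be a complex hyperelliptic curve of genus $g$, with Weierstrass points $w_0,\dots,w_{2g+1}$ and Jacobian $J$. Let $n(C)\le2g-1$ be the transcendence degree over $\mathbb Q$ of the field generated by the cross ratios of the branch points.

Let $C_i\subset J$ be the image of $c\mapsto c-w_i$, and choose $f_i$ with divisor $2w_0-2w_i$. The basic cycles are
$$K^i=C_0\otimes f_i+C_i\otimes f_i\in CH^g(J,1),\qquad 1\le i\le 2g+1 .$$
Rescaling $f_i$ changes $K^i$ by a decomposable cycle. We write $K$ for any one of them and $K_t$ for its translate by $t\in J$. A point $t\in C$ is identified with $t-w_0$. For a zero-cycle $z=\sum m_k[t_k]$ on $J$ put $K*z=\sum m_kK_{t_k}$ and $\operatorname{alb}(z)=\sum m_kt_k\in J$.

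**2.1.1. Theorem.** *Assume $n(C)\ge g+3$, as is the case for a very general hyperelliptic curve of genus $g\ge4$. If $\sum_{i=1}^{2g+1}K^i*z_i$ is decomposable, then every $z_i$ has degree zero and every $\operatorname{alb}(z_i)$ is torsion.*

**2.1.2. Corollary.** *Assume $n(C)\ge g+3$.*

1. *For $t\in J$, the cycle $K-K_t$ is decomposable if and only if $t$ is torsion.*
2. *For $t\in C$, it is decomposable if and only if $t$ is a Weierstrass point.*
3. *The map $(D_i)\mapsto\sum K^i*D_i$ embeds $\operatorname{Pic}(C)_{\mathbb Q}^{\oplus(2g+1)}$ in $CH^g_{\rm ind}(J,1;\mathbb Q)$.*

The proofs are given in (2.5).

### 2.2. Families of hyperelliptic curves

Consider a smooth family
$$y^2=R(x)=\prod_{i=1}^{2g+1}(x-a_i),$$
where the $a_i$ are regular functions on $B$. Assume that the map to moduli has constant rank $n$. We embed the family in its Jacobian $\mathcal J$ by means of the point at infinity.

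Let $P_k$ be the space of polynomials in $x$ of degree at most $k$. Sending $p$ to the class of $p\,dx/y$ identifies $P_{2g-1}$ with $H$ and $P_{g-1}$ with $F^1$. The cup product $(x^k,x^l)$ is a residue at infinity. It is zero for $k+l<2g-1$ and nonzero for $k+l=2g-1$.

Let $T$ be the tangent space at a point of $B$. For $v\in T$ and $p\in P_{2g-1}$, let $h=h_v(p)\in P_{2g}$ be the polynomial with $h(a_i)=v(a_i)p(a_i)$ for all $i$. Differentiating with $x$ and $p$ fixed, we find
$$v\Big(\frac{p\,dx}{y}\Big)+d\Big(\frac hy\Big)=(\nabla_vp)\frac{dx}{y},\qquad \nabla_vp=h'+\frac12\sum_i\frac{v(a_i)p-h}{x-a_i}.\tag{3}$$
If $m=\deg h>\deg p$, then $\nabla_vp$ has degree $m-1$, and its leading coefficient is $m-g-\frac12$ times that of $h$.

Define $\sigma:P_{2g-2}\to T^*$ by
$$\sigma(q)=\sum_i\frac{q(a_i)}{R'(a_i)}\,da_i .$$
Recall that $\sum a_i^r/R'(a_i)$ is $0$ for $0\le r<2g$ and is $1$ for $r=2g$. It follows that, for $p\in P_k$ and $k\le j\le 2g-2$,
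$$\nabla_vp\in P_j\iff h_v(p)\in P_{j+1}\iff v\text{ annihilates }\sigma(pP_{2g-2-j}).\tag{4}$$
It also follows that the image of $\sigma$ consists of the forms $\sum c_i\,da_i$ with $\sum c_i=\sum c_ia_i=0$. These are the covectors coming from moduli. Therefore $W=\ker\sigma$ has dimension $2g-1-n$.

Call $s\in P_k$ *regular* if $s\ne0$ and $sP_{2g-2-k}\cap W=0$. By (4), this means that $v\mapsto\nabla_vs$ maps $T$ onto $H/P_k$. A nonzero polynomial has finitely many divisors up to scalars, so the non-regular $s$ form a closed cone of dimension at most $\dim W$. If $\dim W\le k-1$, this cone has codimension at least $2$, and holomorphic functions on the regular set extend to $P_k$.

### 2.3. A theorem of the kernel

In this subsection we fix $k\le g-1$ and assume $\dim W\le k-1$.

First, *$H\simeq H^*$ has no nonzero global flat section*. Indeed the flat sections form a Hodge substructure [6, §4.1]. If it were nonzero, it would contain some $p\neq0$ in $F^1$. Then (4) would give $pP_{g-1}\subset W$, which is impossible for dimension reasons.

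Call a local holomorphic section $\varepsilon$ of $P_k^*$ *horizontal* if
$$v(\varepsilon(s))=\varepsilon(\nabla_vs)\quad\text{whenever $s\in P_k$ is regular and }\nabla_vs\in P_k .$$
The vectors $v$ occurring here form a vector bundle over the set of regular pairs $(b,s)$. So it is enough to check the condition for a dense set of such pairs.

**2.3.1. Lemma.** *A horizontal section extends uniquely to a flat section of $H^*$.*

*Proof.* Choose locally any holomorphic extension $\varepsilon_1$ of $\varepsilon$ to $H$, and fix a point of $B$. For regular $s$ there is a unique $\mu_s\in(H/P_k)^*$ with $(\nabla_v\varepsilon_1)(s)=\mu_s(\nabla_vs)$ for all $v$. The function $s\mapsto\mu_s$ is homogeneous of degree $0$ and extends to $P_k$, so it is a constant $\mu$.

Thus $\hat\varepsilon=\varepsilon_1+\mu$ satisfies $v(\varepsilon(s))=\hat\varepsilon(\nabla_vs)$ for all $v$ and $s$. This property determines the extension and shows that it is holomorphic. Any flat extension has the property, which proves uniqueness.

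The form $\chi=\nabla\hat\varepsilon$ is $\nabla$-closed and vanishes on $P_k$. As in (2), it follows that $\chi_v(\nabla_ws)=\chi_w(\nabla_vs)$ for $s\in P_k$. If $s$ is regular and $\nabla_vs\in P_k$, the right side is zero for all $w$, so $\chi_v=0$.

It remains to see that these vectors $v$ span $T$. By (4), a covector annihilating them equals $\sigma(sq_s)$ for each regular $s$, with a unique $q_s\in P_{2g-2-k}$. The function $q_s$ is homogeneous of degree $-1$ and extends to $P_k$, so it is zero. ∎

**2.3.2. Lemma.** *Let $t$ be an algebraic section of $\mathcal J$ with logarithm $\ell$. Suppose that $\ell|_{P_k}-\ell_0$ is horizontal for some single-valued holomorphic section $\ell_0$ of $P_k^*$. Then $t$ is torsion.*

*Proof.* Let $e$ be the flat extension of a branch of $\ell|_{P_k}-\ell_0$. Continuation along a loop adds to $\ell$ an element of $H^*_{\mathbb Z}$, and by uniqueness it adds the same element to $e$. Thus $e$ solves a system of linear equations with integer coefficients. The solution is unique, because there are no monodromy invariants. Hence $Ne\in H^*_{\mathbb Z}$ for some $N>0$.

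Now $N\ell-Ne$ is a single-valued logarithm of $Nt$. Dividing it by $m$ gives a section of the finite étale cover $[m]^{-1}(Nt)\to B$. So $Nt$ is divisible by every $m$ in the group of algebraic sections. Since $\mathcal J$ has no fixed part, this group is finitely generated by the Lang–Néron theorem [10]. Therefore $Nt=0$. ∎

### 2.4. The invariant of a translated curve

Let $f=\prod(x-a_i)^{m_i}$ and $m=\sum m_i$. Integrating over the fibres of the family of curves, put
$$\kappa(\alpha_1,\alpha_2)=\int d\log f\wedge\tilde\alpha_1\wedge\tilde\alpha_2 .$$
This is a 1-form on $B$, and $\kappa(F^1,F^1)=0$ by type.

Translation by a section $t$ pulls $\tilde\alpha$ back to $\tilde\alpha+\tau(\alpha)$. The hyperelliptic involution fixes $f$ and changes the sign of $\tilde\alpha$, so terms with an odd number of factors $\tilde\alpha$ integrate to zero. The term with no such factor vanishes for degree reasons. Hence the invariant of $(C+t)\otimes f$ is
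$$\Phi(\alpha_1\wedge\alpha_2\wedge\alpha_3)=\sum_{\rm cyclic}\kappa(\alpha_1,\alpha_2)\wedge\tau(\alpha_3).\tag{5}$$

To compute $\kappa$, take $p\in P_{g-1}$. Away from the Weierstrass points, lift $v$ to the vector field $\hat v$ along $C$ with $\hat v(x)=0$. The function $\varphi=\tilde p(\hat v)$ is odd. From $\tilde p=d\langle\beta,p\rangle-\langle\beta,\nabla p\rangle$ we obtain on $C$
$$d\varphi=v(p\,dx/y)-(\text{the harmonic form in the class }\nabla_vp).\tag{6}$$

Suppose that $\nabla_vp\in F^1$, and let $h=h_v(p)\in P_g$. Then (3), (6) and oddness give $\varphi=-h/y$. The contraction of $d\log(x-a_i)\wedge\tilde p$ with $\hat v$ is therefore the holomorphic form $\frac{h-v(a_i)p}{x-a_i}\frac{dx}y$. In $\kappa_v(p,\eta)$ we may replace $\eta$ by its $(0,1)$-part, and then $\tilde\eta(\hat v)=0$. Consequently
$$\kappa_v(p,\eta)=\sum_im_i\Big(\frac{h-v(a_i)p}{x-a_i},\ \eta\Big)\qquad\text{if }\nabla_vp\in F^1.\tag{7}$$

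For regular $s\in P_{g-3}$ we now put
$$\xi_s=s\wedge xs\wedge x^g,\qquad T_1(s)=\{v:h_v(s)\in P_{g-2}\},\qquad T_2(s)=\{v:h_v(s)\in P_{g-1}\}.$$
Let $\lambda(v)$ be the coefficient of $x^{g-1}$ in $h_v(s)$. By regularity, $\lambda$ is a nonzero linear form on $T_2(s)$, with kernel $T_1(s)$.

For $v\in T_2(s)$ we have $h_v(xs)=xh_v(s)$. So $\nabla_vs$ and $\nabla_v(xs)$ lie in $F^1$, and $\nabla_v\xi_s\in F^2$. Formula (7) gives $\kappa_v(s,x^g)=0$ and $\kappa_v(xs,x^g)=m\lambda(v)(x^{g-1},x^g)$. Substituting in (5), we obtain:

**2.4.1. Proposition.** *For $X\in T_1(s)$ and $Y\in T_2(s)$, the invariant of $(C+t)\otimes f$ satisfies*
$$\Phi(\xi_s)(X,Y)=-m\,(x^{g-1},x^g)\,\lambda(Y)\,\tau_X(s).$$

### 2.5. Proof of the theorem and of the corollary

Decomposable cycles are handled by the following result, which is proved in (2.6).

**2.5.1. Proposition.** *Assume $n\ge g+3$, and let $\psi$ be the form attached to any family of curves as in (1.2). Then $\psi_v(\xi_s)=0$ for all regular $s\in P_{g-3}$ and all $v\in T_2(s)$.*

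*Proof of 2.1.1.* By hypothesis there is an equality of chains
$$N\sum_iK^i*z_i=\sum_k\Gamma_k\otimes u_k+(\text{tame symbols}),$$
with $N>0$, curves $\Gamma_k\subset J$ and constants $u_k\in\mathbb C^*$. Fix an index $j$ and take a model $y^2=R(x)$ with $w_j$ at infinity. We may assume
$$f_j=x-x(w_0),\qquad f_i=\frac{x-x(w_0)}{x-x(w_i)}\quad(i\ne j).$$

All the data are defined over a finitely generated extension of $\overline{\mathbb Q}$. Spread them out over a variety with that function field, and let $B$ be its base change to $\mathbb C$. After shrinking $B$, we are in the situation of (2.2) with $n=n(C)$, the normalizations of the $\Gamma_k$ form smooth families, and the $u_k$ are units. We have $\dim W\le g-4$, so (2.3) applies to $P_{g-3}$.

Take a regular $s\in P_{g-3}$ and local holomorphic vector fields $X\in T_1(s)$, $Y\in T_2(s)$ with $\lambda(Y)=1$. We evaluate $\Phi(\xi_s)(X,Y)$ on both sides of the equality. The right side gives zero, by 1.2.1 and 2.5.1.

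On the left we apply 2.4.1, where $m=1$ for $f_j$ and $m=0$ for the other $f_i$. The two curves in $K^j$ are translates of $C$ by torsion sections, and $\tau$ is additive. We get
$$2N(x^{g-1},x^g)\,\tau_X(s)=0,$$
where $\tau$ belongs to the section $\operatorname{alb}(z_j)$. By (1) and (4), the logarithm of this section is horizontal on $P_{g-3}$. Lemma 2.3.2 shows that $\operatorname{alb}(z_j)$ is torsion.

Translates of decomposable cycles are decomposable. So $\operatorname{alb}(z_j)+\deg(z_j)\,t$ is also torsion for every $t\in J$, which forces $\deg z_j=0$. ∎

*Proof of 2.1.2.* By the decomposition of Deninger and Murre [7], $[N]_*$ is bijective on $CH^g(J,1)_{\mathbb Q}$ for $N\ne0$. Hence translations by torsion points act trivially on this group. With the theorem, this gives part 1.

The map in part 3 is well defined because the Pontryagin product respects rational equivalence, and it is injective by the theorem.

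For part 2 we must show that a point $t=(x_t,y_t)$ with $y_t\neq0$ is not torsion. Spread out $C$ and $t$. The formula $\varphi=-h/y$ of (2.4) gives
$$\tau_v(p)=-h_v(p)(x_t)/y_t\qquad\text{if }p(x_t)=0\text{ and }\nabla_vp\in F^1 .$$
Take a regular $q\in P_{g-2}$ and put $p=(x-x_t)q$. Choose $v$ annihilating $\sigma(pP_{g-1})$ but not $\sigma(qP_g)$. By (4), $h_v(p)\in P_g$ and $h_v(q)\notin P_{g-1}$. So $h_v(p)$ is not divisible by $x-x_t$. Hence $\tau\ne0$, and $t$ is not torsion. ∎

### 2.6. Curves in the Jacobian and the proof of 2.5.1

We express $\psi_v(\xi_s)$ by a global section $\varepsilon$ of $P_{g-3}^*$, and then prove that $\varepsilon$ is horizontal. By 2.3.1 it extends to a global flat section of $H^*$. It is therefore zero, which proves the proposition.

**2.6.1. Lemma.** *There is a holomorphic section $\varepsilon$ of $P_{g-3}^*$ on $B$ such that $\psi_v(\xi_s)=\varepsilon(s)\lambda(v)$ for regular $s$ and $v\in T_2(s)$.*

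*Proof.* Let $\omega=s\wedge xs\wedge x^2s\in F^3$. For $v\in T_2(s)$, formula (3) gives $\nabla_v\omega\equiv\frac12\lambda(v)\xi_s$ modulo $F^3$. By (2),
$$\lambda(v)\psi_w(\xi_s)=\lambda(w)\psi_v(\xi_s)\qquad(v,w\in T_2(s)).$$
This defines $\varepsilon(s)$ for regular $s$. At a fixed point of $B$ it is holomorphic and homogeneous of degree $1$ in $s$, so it extends to a linear form on $P_{g-3}$.

Now fix $s$ and a local holomorphic field $v\in T_2(s)$ with $\lambda(v)=1$. Apply (2) to $\xi_s$ and the pair $(\bar w,v)$, where $w$ is any holomorphic field. Since $\xi_s$ and $\nabla_v\xi_s$ lie in $F^2$, on which $\psi_{\bar w}$ vanishes, we get $\bar w(\varepsilon(s))=0$. ∎

**2.6.2. Lemma.** *The section $\varepsilon$ is horizontal.*

*Proof.* Let $M\subset B\times P_{g-3}$ be the dense open set where:

- $s$ is regular, of degree $g-3$, with simple roots $r_k$ different from the $a_i$;
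- every $p_k=s/(x-r_k)$ is regular as an element of $P_{g-3}$.

The second condition holds generically because the non-regular set has codimension at least $2$, and so does not contain the hyperplane $P_{g-4}$.

We pull everything back to $M$ and regard $s$ as a section of $H$. Let $\rho$ be its leading coefficient, and put
$$s_j=x^js,\qquad \omega=s\wedge s_1\wedge s_2,\qquad \xi=s\wedge s_1\wedge s_3,\qquad \zeta_k=s\wedge p_k\wedge s_3 .$$
For a tangent vector $U$ of $M$ lying over $v\in T$, write $h_U=h_v(s)$. Formula (3) gives
$$\nabla_Us_j=x^j\nabla_Us+jx^{j-1}h_U\tag{8}$$
as long as $x^jh_U\in P_{2g}$, which is the case in all uses below.

Fix a point of $M$ and $v\in T_1(s)$. Lift $v$ to the vector $X$ with $\nabla_Xs=0$. Then $X(\varepsilon(s))=v(\varepsilon(s))-\varepsilon(\nabla_vs)$, where on the right $s$ is held constant. So we have to prove that $X(\varepsilon(s))=0$.

By regularity, $\nabla s:TM\to H$ is onto. Choose $Y$ and $V$ with $\nabla_Ys=s_1$ and $\nabla_Vs=s_2$. By the rule for leading coefficients after (3), there are constants $c,c_k,d_k$ with
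$$\begin{aligned}
h_X&\equiv c\,s_1+\textstyle\sum c_kp_k &&\bmod\ \mathbb Cs,\\
h_Y&\equiv-\tfrac23s_2+\textstyle\sum d_kp_k &&\bmod\ \mathbb Cs+\mathbb Cs_1,\\
h_V&\equiv-2s_3&&\bmod\ P_{g-1}.
\end{aligned}$$
The same rule, applied to the coefficient of $x^{g-3}$ in $\nabla_Xs=0$, gives
$$X(\rho)=\tfrac52c\rho.\tag{9}$$
We compute both sides of (2) for $\xi,X,Y$.

*The left side.* By 2.6.1, the $(1,0)$-form $\psi(\xi)$ vanishes on every $U$ with $\nabla_Us\in P_{g-3}$. Hence $\psi(\xi)=(\nabla s,\eta)$ for a smooth section $\eta$ of $H$ orthogonal to $P_{g-3}$. Consider the function
$$E=(s_1,\eta)=\psi_Y(\xi)=-\tfrac23\rho^2\varepsilon(s).$$
Since $\nabla$ is flat and $\nabla_Xs_1=h_X$, we find
$$d(\psi(\xi))(X,Y)=(\nabla_Ys,\nabla_X\eta)-(\nabla_Xs,\nabla_Y\eta)=X(E)-(h_X,\eta)=X(E)-cE.$$

*The right side.* Formula (8) gives
$$\begin{aligned}
\nabla_X\xi&\equiv4c\,\xi+\textstyle\sum c_k\zeta_k&&\bmod\ F^3,\\
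\nabla_Y\xi&\equiv\tfrac13\,s\wedge s_2\wedge s_3-s\wedge s_1\wedge s_4+\textstyle\sum d_k\zeta_k&&\bmod\ F^3+\mathbb C\xi,\\
\nabla_V\omega&\equiv s\wedge s_2\wedge s_3-3\,s\wedge s_1\wedge s_4&&\bmod\ F^3+\mathbb C\xi .
\end{aligned}$$
We have $\psi_X(\xi)=0$. Also $\psi_X(\nabla_V\omega)=\psi_V(\nabla_X\omega)=0$, because $\nabla_X\omega\in F^3$. Therefore
$$\psi_Y(\nabla_X\xi)-\psi_X(\nabla_Y\xi)=4cE+\sum_k\psi_{U_k}(\zeta_k),\qquad U_k=c_kY-d_kX .$$
The polynomial $h_{U_k}\in P_{g-1}$ vanishes at $r_k$. If $v_k\in T$ is the image of $U_k$, then $h_{v_k}(p_k)=h_{U_k}/(x-r_k)\in P_{g-2}$, so $v_k\in T_1(p_k)$. Moreover $\zeta_k\equiv-\rho\,\xi_{p_k}$ modulo $F^3$. Lemma 2.6.1, applied to $p_k$, shows that $\psi_{U_k}(\zeta_k)=0$.

Comparing the two sides gives $X(E)=5cE$. By (9), $X(\rho^2)=5c\rho^2$ as well. Hence $X(\varepsilon(s))=0$. ∎

## 3. Genus 3 and special curves

### 3.1. Non-vanishing in genus 3

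For $g=3$ the argument of (2.6) is not available, and we cannot control arbitrary curves in $J$. We can still exclude decompositions supported on translates of $C$. This is the way in which the configuration decomposes in genus $2$, see [3, §2.1].

**3.1.1. Theorem.** *Let $g=3$ and $n(C)=5$. If $t\in J$ is not torsion, then $K-K_t$ does not lie in the subspace of $CH^3(J,1)_{\mathbb Q}$ spanned by the cycles $(C+t')\otimes u$, with $t'\in J$ and $u\in\mathbb C^*$. In particular it has infinite order.*

*Proof.* Write $C$ as $y^2=x\prod_{i=1}^6(x-a_i)$, with $f=x$. After rescaling $x$, we may assume that the $a_i$ are algebraically independent. Suppose that $K-K_t$ lies in the subspace, and spread out the relation as in (2.5). We may assume that $(a_1,\dots,a_6):B\to\mathbb C^6$ is smooth. Then $W=0$.

As in (5), a translate $C+t'$ has $\psi(\alpha_1\wedge\alpha_2\wedge\alpha_3)=\sum_{\rm cyclic}(\alpha_1,\alpha_2)\,t'^*\tilde\alpha_3$, which vanishes on primitive classes. Hence the form (5) attached to $t$ satisfies the conclusion of 1.2.1 for primitive $\xi$.

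*Step 1: the form $\kappa$.* Let $X_i$ be a local holomorphic field with $X_i(a_k)=\delta_{ik}a_i$. If $p\in P_2$ vanishes at $a_i$, then $h_{X_i}(p)=0$. So $\nabla_{X_i}p\in F^1$, and $\kappa_{X_i}(p,\cdot)=0$ by (7).

Next take $p=1$, and let $\eta$ be the harmonic $(0,1)$-part of $\nabla_{X_i}1$. By (6), $\bar\partial\varphi=-\eta$. The odd function $\varphi$ is smooth except over $a_i$, where $\varphi+a_i/y$ is smooth. In particular it vanishes over $0$ and $\infty$. For $q\in P_2$, Stokes' theorem gives
$$(q,\eta)=4\pi\sqrt{-1}\,\frac{a_iq(a_i)}{R'(a_i)},\qquad \kappa_{X_i}(1,\eta)=\frac12\int_C\frac{dx}x\wedge\bar\partial(\varphi^2)=2\pi\sqrt{-1}\,\frac{a_i}{R'(a_i)} .$$
So a suitable multiple $e_i$ of $\nabla_{X_i}1$ satisfies
$$(q,e_i)=q(a_i),\qquad \kappa_{X_i}(q,e_i)=\tfrac12q(a_i)\qquad(q\in P_2).$$

*Step 2: linear conditions on $\tau$.* For $i\ne j$ put $q_{ij}=(x-a_i)(x-a_j)$. Choose $p_i,p_j\in P_2$ taking the values $(1,0)$ and $(0,1)$ at $(a_i,a_j)$. The class
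$$\xi=q_{ij}\wedge(p_i\wedge e_i-p_j\wedge e_j)$$
is primitive, and its derivatives along $X_i$ and $X_j$ lie in $F^2$. Evaluating (5) on $(X_i,X_j)$ gives
$$\tau_{X_i}(q_{ij})+\tau_{X_j}(q_{ij})=0.\tag{10}$$

Let $Y$ be a field with $Y(a_k)=\delta a_k$ for all $k$, where $\delta$ is $0$ or $1$. Then $h_Y(p)=\delta xp$. So $\nabla_Y$ preserves $F^1$, and $\kappa_Y(p,\cdot)=\delta\,(p,\cdot)$ for $p\in P_2$. Evaluating (5) on $(X_i,Y)$ gives $\tau_Y(q_{ij})=0$. Hence
$$\tau_Y(P_2)=0.\tag{11}$$
Taking $\delta=0$, we see that the logarithm $\ell$ of $t$ is locally a function of $a_1,\dots,a_6$ alone.

By (10), the matrix with entries $(a_i-a_j)\tau_{X_i}(q_{ij})$ and zero diagonal is symmetric. Each row is given by a polynomial of degree at most $2$ in $a_j$. So the matrix is $\big(Q(a_i,a_j)\big)$ for a symmetric polynomial $Q$ of bidegree at most $(2,2)$. The quartic $Q(x,x)$ has six zeros, so $Q(x,x')=\theta\,(x-x')^2$. Here $\theta$ is a single-valued holomorphic function on $B$.

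Write $\partial_i=\partial/\partial a_i$. By (1) and (3), what we have found says that
$$\partial_i\big(\ell((x-a_i)r)\big)=-\tfrac12\ell(r)+\theta\,r(a_i)/a_i\qquad(r\in P_1).\tag{12}$$

*Step 3: integration.* Computing $\partial_i\partial_j\,\ell(q_{ij})$ from (12) in the two orders gives $a_i\partial_i\theta+a_j\partial_j\theta=-\theta/2$ for all $i\neq j$. Thus $a_i\partial_i\theta=-\theta/4$.

Define a single-valued section by $\ell_0(p)=-4\theta\,p'(0)$. Direct substitution shows that $\ell_0$ also satisfies (12). Since $\nabla_Yx^k=\delta(k-\frac52)x^k$ and $Y(\theta)=-\frac32\delta\theta$, it satisfies $Y(\ell_0(p))=\ell_0(\nabla_Yp)$, as does $\ell$ by (11).

Extend $\ell-\ell_0$ locally to a section $\varepsilon_1$ of $H^*$. By the preceding paragraph, on $P_2$ we have $(\nabla\varepsilon_1)(p)=\sum_i c_ip(a_i)\,da_i/a_i$, with $\sum c_ip(a_i)=0$ for all $p\in P_2$. The solutions of the latter equations are $c_i=a_iq(a_i)/R'(a_i)$ with $q\in P_2$. So $(\nabla\varepsilon_1)(p)=\sigma(pq)$.

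By (4), $\ell-\ell_0$ is horizontal on $P_2$. Lemma 2.3.2 shows that $t$ is torsion, a contradiction. ∎

### 3.2. Curves on which every configuration is decomposable

**3.2.1. Proposition.** *Let $C$ be the curve $y^2=x^{2g+1}-x$, $g\ge2$, and let $K$ be the basic cycle attached to the points $0$ and $\infty$. Then $K$ is decomposable, and hence so is $K-K_t$ for every $t\in J$.*

*Proof.* On $S=C\times C$ consider the cycle, of a type due to Bloch,
$$A=\Delta\otimes x^{-1}+(\{0\}\times C)\otimes x+(C\times\{\infty\})\otimes x .$$
The group $G$ of $4g$-th roots of unity acts on $C$ by $(x,y)\mapsto(\zeta^2x,\zeta y)$. Its diagonal action fixes $A$ modulo decomposable cycles.

The invariant functions $r=x_2/x_1$ and $z=y_2/y_1$ satisfy $z^2(x_1^{2g}-1)=r(r^{2g}x_1^{2g}-1)$. So $x_1^{2g}\in\mathbb C(r,z)$, and $[\mathbb C(S):\mathbb C(r,z)]\le4g$. Thus $S/G$ is rational.

The sum of the graphs of the elements of $G$ is therefore a correspondence factoring through $\mathbb P^2$, plus correspondences supported on $D\times S$ or $S\times D$ for curves $D$. The latter factor, with rational coefficients, through the normalizations of these curves. Every element of $CH^*(\cdot,1)$ of a smooth projective curve or of $\mathbb P^2$ is decomposable. Hence $4gA$ is decomposable.

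The map $(c_1,c_2)\mapsto2(c_1-c_2)$ pushes $A$ forward to $[2]_*K$. So $[2]^*[2]_*K$, which equals $2^{2g}K$ in $CH^g(J,1)_{\mathbb Q}$, is decomposable. ∎

Thus some hypothesis on $C$ is needed in 2.1.1, although we do not know whether $g+3$ is the best bound. For very general curves, one case is left open.

**3.2.2. Question.** On a very general hyperelliptic Jacobian of genus $3$, is $K-K_t$ indecomposable for every non-torsion $t$?

## References

1. Y. André, P. Corvaja, U. Zannier, *The Betti map associated to a section of an abelian scheme*, Invent. Math. 222 (2020).
2. A. Collino, *Griffiths' infinitesimal invariant and higher K-theory on hyperelliptic Jacobians*, J. Algebraic Geom. 6 (1997).
3. A. Collino, *Indecomposable higher Chow cycles on low dimensional Jacobians*, arXiv:math/9909062.
4. A. Collino, N. Fakhruddin, *Indecomposable higher Chow cycles on Jacobians*, Math. Z. 240 (2002); arXiv:math/0005171.
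5. A. Collino, G. P. Pirola, *The Griffiths infinitesimal invariant for a curve in its Jacobian*, Duke Math. J. 78 (1995).
6. P. Deligne, *Théorie de Hodge II*, Publ. Math. IHÉS 40 (1971).
7. C. Deninger, J. Murre, *Motivic decomposition of abelian schemes and the Fourier transform*, J. reine angew. Math. 422 (1991).
8. P. Griffiths, *Infinitesimal variations of Hodge structure III*, Compositio Math. 50 (1983).
9. M. Kerr, J. D. Lewis, *The Abel–Jacobi map for higher Chow groups, II*, Invent. Math. 170 (2007); arXiv:math/0611333.
10. S. Lang, A. Néron, *Rational points of abelian varieties over function fields*, Amer. J. Math. 81 (1959).
11. J. D. Lewis, *A note on indecomposable motivic cohomology classes*, J. reine angew. Math. 485 (1997).
12. Yu. I. Manin, *Rational points of algebraic curves over function fields*, Izv. Akad. Nauk SSSR Ser. Mat. 27 (1963).
13. C. Voisin, *On the Chow ring of very general abelian varieties and a question of Pirola*, arXiv:2607.07053.
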